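# A sharp local-to-global convexity principle and Knop's openness problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Birtea, Ortega and Ratiu proved that a map with local convexity data has convex image in two situations: when it is open onto a closed image, and when it is closed and locally fibre connected. We strengthen both results. We replace closedness by a necessary and sufficient condition over line segments, valid in every Hausdorff topological vector space. In dimension $d$ the condition may fail on a set of $(d-2)$-dimensional measure zero, and this threshold is sharp. As an application we prove a non-abelian convexity theorem for contact manifolds without transversality or cleanness assumptions. Finally, we show that openness can be replaced by connectedness of the fibres exactly when $d\le2$. This settles a problem of Knop.

## 1. Introduction

### Setting

Let $V$ be a real Hausdorff topological vector space and $f:X\to V$ a continuous map. An open set $U\subset X$ is a **chart** if

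1. $f(U)$ is convex and $f:U\to f(U)$ is open;
2. points of $U$ with the same image lie in the same connected component of a fibre of $f$.

We call $f$ **locally convex** if the charts cover $X$. We call it **conical** if each $x$ lies in a chart $U$ such that $f(U)$ is relatively open in a convex cone $C_x$ with vertex $f(x)$. A locally fibre connected map with local convexity data, in the sense of [BOR], is conical. To see this, intersect a small open neighbourhood of $x$ with the preimage of a small convex open set.

The main example is a Hamiltonian manifold $M$ for a compact connected group $K$, with momentum map $\mu$. Let $\psi(x)$ be the point where the coadjoint orbit of $\mu(x)$ meets the Weyl chamber $\mathfrak t^*_+$. By Sjamaar [Sj] and Knop [Kn, Theorems 2.2 and 5.1], *$\psi$ is conical, with closed rational polyhedral cones.* A fibre of $\mu$ is connected if and only if the corresponding fibre of $\psi$ is [Kn, proof of Theorem 2.6].

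### Previous results

The local-to-global principle for proper maps is due to Condevaux–Dazord–Molino [CDM] and Hilgert–Neeb–Plank [HNP]. Birtea, Ortega and Ratiu proved the following for maps with local convexity data on a connected space.

* If $f$ is open onto its image and $f(X)$ is closed in a convex set, then $f(X)$ is convex [BOR, Theorem 2.13].
* Let $X$ be normal, first countable and locally connected, and let $f$ be closed and locally fibre connected. If $\dim V<\infty$, then $f$ has convex image and connected fibres, and is open onto its image. The same holds if $V$ is a dual Banach space and $f$ is weak\* closed [BOR, Theorems 2.28 and 2.31].

Cones were dispensed with in [BK], for proper maps to convex subsets of $\mathbb R^n$, and in [BOR2], for closed maps to complete locally compact length spaces. Rump and Santoso [RS] state a version without condition 2 for a class of locally convex targets that includes the metrizable ones. However, Example 6 below shows that condition 2 cannot be omitted, even for compact $X$ and $V=\mathbb R^2$.

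Knop [Kn, §3, Problem 6] asked whether convex image and connected fibres force $\psi$ to be open onto its image. I know of no earlier answer.

### New results

Factor $f$ as $X\xrightarrow{\pi}Y\xrightarrow{g}V$, where $Y$ is the space of connected components of fibres, with the quotient topology. Segments are compact and may be points.

**Definition.** The map $f$ is **complete over a segment** $J$ if $g^{-1}(J)$ is Hausdorff and $g:g^{-1}(J)\to J$ is closed.

**Theorem A.** *Let $X$ be any connected space, $V$ any Hausdorff topological vector space, and $f:X\to V$ locally convex. Suppose that*

$(\ast)$ *$f$ is complete over every segment in some convex set $C\supset f(X)$.*

*Then $f(X)$ is convex and the preimage of every convex set is connected. If $f$ is conical, or closed onto its image, then $f$ is open onto its image.*

*Conversely, $(\ast)$ holds if $f$ has convex image and connected fibres and is open onto its image. So for conical maps $(\ast)$ is necessary and sufficient for these three properties.*

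By Lemma 2, $(\ast)$ holds for closed maps $X\to C$ with $X$ normal, and for proper maps $X\to C$ with $X$ Hausdorff. Thus Theorem A contains Theorems 2.28 and 2.31 of [BOR]. It removes first countability, local connectedness, the cones, weak\* closedness and the restrictions on $V$.

For momentum maps, closedness is no weaker than properness. The fibres of a nonconstant $\psi$ on a connected manifold have empty interior (§4, Step 1). A divergent sequence in a fibre can therefore be perturbed into a closed set with non-closed image. The next theorem applies to maps that are not proper, even onto their image.

From now on $d$ is the dimension of the affine hull of the image, and $\mathcal H^s$ is Hausdorff measure.

**Theorem B.** *Let $X$ be connected, let $f:X\to\mathbb R^n$ be continuous with $d\geq 2$, and let $X$ be covered by charts with locally closed images. Let $C\supset f(X)$ be convex, and let $E\subset C$ satisfy $\mathcal H^{d-2}(E)=0$. Suppose $f$ is complete over every segment in $C\setminus E$. Then:*

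* *$\Delta=\overline{f(X)}$ is convex;*
* *$f:X\to\Delta$ is open;*
* *the fibre over each point of $(\Delta\cap C)\setminus E$ is nonempty and connected.*

*The theorem fails, even for momentum maps, if one assumes only $\mathcal H^{d-2}(E)<\infty$.*

In particular, Theorem B applies to every connected Hamiltonian $K$-manifold with $d\ge2$ for which $\psi$ is proper over $C\setminus E$. It also applies with noncompact fibres, as in the next result.

**Theorem C.** *Let a compact connected group $K$ act on a compact connected manifold $N$, preserving a contact form $\alpha$. Let $M=(N\times\mathbb R_{>0},d(t\alpha))$ carry its homogeneous momentum map $\mu$. If $d\ge3$, then $\Delta=\psi(M)\cup\{0\}$ is a rational convex polyhedral cone, $\psi:M\to\Delta$ is open, and $\mu^{-1}(\xi)$ is connected for all $\xi\neq0$.*

For tori this is due to Lerman [Le] under a transversality assumption, and to Chiang–Karshon [CK] in general. For non-abelian groups, Lin–Sjamaar [LS] proved convexity of the cone for *clean* actions.

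The last theorem determines when the openness hypothesis of [BOR, Theorem 2.13] follows from connectedness of the fibres.

**Theorem D.**

(a) *Let $X$ be connected and let $f:X\to\mathbb R^n$ be conical with closed cones and connected fibres. Suppose $f(X)$ is closed in a convex set $C$. If $d\le2$, then $f(X)$ is convex and $f$ is open onto its image.*

(b) *For every $d\ge3$ there is a connected symplectic toric manifold of dimension $2d$ whose momentum map is onto $\mathbb R^d$, has single orbits as fibres, and is not open. There is another whose nonempty fibres are single orbits and whose image is closed but not convex.*

Taking $C=\psi(M)$, Knop's question for connected $M$ has answer yes when $d\le2$, and no for every $d\ge3$.

## 2. The space of fibre components

In §§2–3, $f$ is locally convex. The space $Y$ comes from [CDM]. Lemmas 1 and 2 adapt arguments of [Be] and [BOR].

**Lemma 1.** *The map $\pi$ is open, and $\pi$-preimages of connected sets are connected. For each chart $U$, the map $g$ sends the open set $\pi(U)$ homeomorphically onto $f(U)$.*

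*Proof.* Let $A\subset X$ be open, let $I$ be the interior of $\pi^{-1}\pi(A)$, and let $F$ be a fibre component meeting $A$. Then $F\cap I$ is nonempty and open in $F$.

Let $x\in F$ lie in the closure of $F\cap I$, and let $U\ni x$ be a chart. Then $f(U\cap I)$ is open in $f(U)$ and contains $f(x)$. By condition 2, the open neighbourhood $U\cap f^{-1}f(U\cap I)$ of $x$ lies in $\pi^{-1}\pi(A)$. So $x\in I$. Since $F$ is connected, $F\subset I$. Hence $\pi$ is open.

The second claim holds for every open surjection with connected fibres. The third follows from conditions 1 and 2. ∎

We call the sets $S=\pi(U)$ **sheets**, and write $\sigma_S:g(S)\to S$ for the inverse of $g|_S$. Since the sheets cover $Y$, the fibres of $g$ are discrete. A **section** over $A\subset V$ is a continuous map $\sigma:A\to Y$ with $g\sigma=\mathrm{id}$.

**Lemma 2.** *If $f^{-1}(J)$ is normal and $f:f^{-1}(J)\to J$ is closed, then $f$ is complete over $J$.*

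*Proof.* Closedness follows from $g(A)=f(\pi^{-1}A)$. Points with different images are separated by $g$, so let $y\ne y'$ lie over $v\in J$.

The sets $\pi^{-1}(y)$ and $f^{-1}(v)\setminus\pi^{-1}(y)$ are closed, because $g^{-1}(v)$ is discrete. Enclose them in disjoint open subsets $G,G'$ of $f^{-1}(J)$. By closedness, $v$ has an open neighbourhood $B$ in $J$ with $f^{-1}(B)\subset G\cup G'$. Each fibre component over $B$ lies in $G$ or in $G'$. So $\pi(G\cap f^{-1}B)$ and $\pi(G'\cap f^{-1}B)$ are disjoint neighbourhoods of $y$ and $y'$ in $g^{-1}(J)$. ∎

**Lemma 3.** *Let $f$ be complete over $J$.*

(a) *Two sections over an interval in $J$ that agree at one point are equal.*

(b) *If $[q,p]\subset J$ and $q\neq p$, every section $\sigma$ over $[q,p)$ has a unique limit at $p$.*

*Proof.* (a) The set where the sections agree is closed because $g^{-1}(J)$ is Hausdorff. It is open because $g$ is locally injective.

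(b) The closure of $\sigma([q,p))$ has closed image, so it contains a point $y$ over $p$. A sheet $S\ni y$ contains some $\sigma(q')$. Then $[q',p]\subset g(S)$, and $\sigma=\sigma_S$ on $[q',p)$ by (a). So $\sigma$ tends to $y$. The limit is unique because $g^{-1}(J)$ is Hausdorff. ∎

## 3. Closing triangles

We adapt Klee's corner-cutting argument [Kl] from sets to maps. No lengths and no compactness of balls are used.

**Lemma 4.** *Let $Q$ be a nondegenerate closed triangle with relative interior $Q^\circ$, and let $f$ be complete over every segment in $Q$. Let $\sigma$ be a section over $Q^\circ$, and let $Z$ be the closure of $\sigma(Q^\circ)$ in $Y$. Then $g:Z\cap g^{-1}(J)\to J$ is a homeomorphism for every segment $J\subset Q$.*

*Proof.* This map is continuous and closed. So it suffices to show that exactly one point of $Z$ lies over each $p\in Q$.

Suppose $y\in Z$ lies over $p$, and let $S\ni y$ be a sheet. The set $G=\sigma^{-1}(S)$ is nonempty and open in $Q^\circ$. For $q\in G$ we have $[q,p]\subset g(S)$, and Lemma 3(a) gives
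$$\sigma=\sigma_S\quad\text{on }[q,p]\cap Q^\circ. \tag{1}$$
If $p\in Q^\circ$, this shows that $y=\sigma(p)$.

Now let $p$ be a boundary point. For $q\in Q^\circ$, let $\ell(q)\in Z\cap g^{-1}(p)$ be the limit of $\sigma$ along $[q,p)$. By (1), $\ell(q)=y$ if and only if $[q,p)$ meets $G$. Hence $\ell^{-1}(y)$ is open and nonempty for every $y\in Z\cap g^{-1}(p)$. These sets partition the connected set $Q^\circ$, so there is exactly one such $y$. ∎

Say that $y$ **sees** $y'$ if some section over $[g(y),g(y')]$ takes the values $y$ and $y'$ at the endpoints. Points of a common sheet see each other. If $y$ sees $y'$ and $g(y)=g(y')$, then $y=y'$.

**Lemma 5.** *Suppose $a$ sees $b$, $b$ sees $c$, and $f$ is complete over every segment in $\operatorname{conv}\{g(a),g(b),g(c)\}$. Then $a$ sees $c$.*

*Proof.* If the three images are collinear, the two sections agree on their overlap by Lemma 3(a). They glue to a section, which we restrict to $[g(a),g(c)]$.

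Otherwise, translate so that $g(a)=0$, and put
$$u=g(c)-g(b),\qquad h(s,t)=t\,(g(b)+su)\qquad(0\le s,t\le1).$$
Let $\beta(s)$ be the given lift of $h(s,1)$ from $b$ to $c$. Let $I=\{s: a\text{ sees }\beta(s)\}$, so that $0\in I$. For $s\in I$, let $H(s,\cdot)$ be the lift of $h(s,\cdot)$ from $a$ to $\beta(s)$. It is unique by Lemma 3(a).

*Step 1: $I$ is open and $H$ is continuous.* Call a vector $w$ **admissible** at $y\in Y$ if, for some sheet $S\ni y$, we have $g(y)+\varepsilon w\in g(S)$ for all small $\varepsilon>0$. The same then holds with any neighbourhood of $y$ in place of $S$.

Fix $s_0\in I$. Choose $0=t_0<\dots<t_m=1$ and sheets $S_i\supset H(s_0,[t_{i-1},t_i])$. Put $y_i=H(s_0,t_i)$.

Suppose $w$ is admissible at $y_i$, where $i\ge2$. The convex set $g(S_i)$ contains $g(y_i)$ and $g(y_i)+\varepsilon w$. Since $S_i$ is open, $g(S_i)$ also contains $h(s_0,t)$ for some $t<t_{i-1}$. Taking convex combinations shows that $w$ is admissible at $y_{i-1}$.

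At $y_m=\beta(s_0)$, the vector $u$ is admissible if $s_0<1$, and $-u$ is admissible if $s_0>0$. So the same is true at $y_1,\dots,y_m$. For $s\in[0,1]$ near $s_0$ we therefore have
$$h(s,t_i)=g(y_i)+t_i(s-s_0)u\in g(S_i\cap S_{i+1})\qquad(1\le i<m).$$
Also $a\in S_1$ and $\beta(s)\in S_m$. By convexity, $h(s,[t_{i-1},t_i])\subset g(S_i)$. The maps $\sigma_{S_i}\circ h$ thus fit together into lifts from $a$ to $\beta(s)$, jointly continuous in $(s,t)$.

*Step 2: $I=[0,1]$.* If not, let $s_1>0$ be the least point outside $I$, and let $Q=h([0,s_1]\times[0,1])$. Then $H\circ h^{-1}$ is a section over $Q^\circ$. The closure of its image contains $a$ and all $\beta(s)$ with $0<s<s_1$, hence also $\beta(s_1)$. Lemma 4, applied to the side $[0,h(s_1,1)]$, shows that $a$ sees $\beta(s_1)$. This is a contradiction. ∎

**Proof of Theorem A.** Since $Y$ is connected, any two points are linked by a finite chain of overlapping sheets. By Lemma 5 and induction, they see each other. Hence $g$ is injective, $f(X)$ is convex, and $g^{-1}(A)$ is path connected for every convex $A$. By Lemma 1, $f^{-1}(A)$ is connected.

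Suppose $f$ is conical, and let $U\ni x$ be a chart with $f(U)$ open in $C_x$. For $v\in f(X)$, the section over $[f(x),v]$ starts in the open set $\pi(U)$. So an initial part of this segment lies in $C_x$, and hence $v\in C_x$. Thus $f(U)\subset f(X)\subset C_x$, and $f(U)$ is open in $f(X)$. It follows that $f$ is open onto its image.

If instead $f$ is closed onto its image, then $g:Y\to f(X)$ is a closed continuous bijection. So $f=g\pi$ is open onto its image.

For the converse, $g$ is a homeomorphism onto the convex set $C=f(X)$, which gives $(\ast)$. ∎

**Example 6 (condition 2 is needed).** Let $f(z)=z^2+z$ on the closed unit disc. In the interior, $f$ is open. On the unit circle, $f'\ne0$ and
$$\operatorname{Re}\Big(1+\frac{zf''}{f'}\Big)=\operatorname{Re}\Big(2-\frac1{2z+1}\Big)\ge1,$$
so the boundary curve is locally strictly convex, bending towards the local image of the disc. Thus every point has a neighbourhood satisfying condition 1.

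The image contains $f\big((-1\pm i\sqrt{15})/4\big)=(-9\pm i\sqrt{15})/8$. It omits the midpoint $-9/8$, since both roots of $z^2+z+9/8$ have $|z|^2=9/8$. The disc is compact, so the map induced on any quotient is closed. Hence the statement in [RS] needs an additional hypothesis.

## 4. Proof of Theorem B

Restricting to the affine hull of $f(X)$, we may assume $n=d$.

*Step 1: every nonempty open subset of $Y$ has an image with nonempty interior.* A nonempty relatively open subset of a convex set has the same affine hull, and has interior points in that hull. So the images of overlapping sheets have the same affine hull. By connectedness, this hull is always $\mathbb R^d$.

*Step 2: almost every triangle misses $E$.* We have $\mathcal H^{d-2+k}(E\times\mathbb R^k)=0$ for all $k$. Indeed, a covering set of diameter $\delta$, multiplied by a unit $k$-cube, is covered by $O(\delta^{-k})$ sets of diameter $O(\delta)$.

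If $\operatorname{conv}\{p,q,r\}$ contains $e\in E$, then some barycentric coefficient of $e$ is at least $1/3$. Up to order, the triple is therefore
$$\Big(p,\ q,\ \frac{e-\lambda p-\nu q}{1-\lambda-\nu}\Big),\qquad \lambda,\nu\geq0,\quad \lambda+\nu\le\tfrac23 .$$
This is a locally Lipschitz function of $(e,p,q,\lambda,\nu)\in E\times\mathbb R^{2d+2}$. So these triples form a null set in $\mathbb R^{3d}$.

Similarly, if $v\notin E$, then $[v,w]$ misses $E$ for almost every $w$. The exceptional $w$ have the form $v+\lambda(e-v)$ with $e\in E$ and $\lambda\ge1$.

*Step 3: if $O,O'\subset Y$ are nonempty and open, some point of $O$ sees some point of $O'$ along a segment in $C\setminus E$.* Choose sheets $S_1,\dots,S_m$, with $m\ge2$, such that the sets
$$O_0=O\cap S_1,\qquad O_i=S_i\cap S_{i+1}\ \ (1\le i<m),\qquad O_m=S_m\cap O'$$
are nonempty. By Steps 1 and 2 and Fubini's theorem, there are $y_i\in O_i$ such that all the triangles $\operatorname{conv}\{g(y_0),g(y_i),g(y_{i+1})\}$, $1\le i<m$, miss $E$. These triangles lie in $C$. Lemma 5 shows inductively that $y_0$ sees $y_m$.

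Applying Step 3 to preimages of small balls shows that $\Delta$ is convex.

*Step 4: openness.* Given $y\in Y$, choose a sheet $S\ni y$ and an open ball $B$ about $g(y)$ such that $g(S)\cap B$ is closed in $B$. We claim that
$$g(S)\cap B=\Delta\cap B. \tag{2}$$
If not, the open set $g^{-1}(B\setminus g(S))$ is nonempty. Step 3 gives a section $\sigma$ over a segment $J\subset (B\cap C)\setminus E$ that starts in $S$ and ends in this set. By Lemma 3(a), $\sigma=\sigma_S$ on the interval $J\cap g(S)$. Hence $\sigma^{-1}(S)=J\cap g(S)$ is a nonempty proper subset of $J$ that is both open and closed. This is impossible.

By (2), $g:Y\to\Delta$ is open, and therefore so is $f$.

*Step 5: fibres.* Let $v\in(\Delta\cap C)\setminus E$. Choose $w\in f(X)$ such that $J=[v,w]$ misses $E$. The nonempty set $J\cap f(X)$ is open in $J$ by Step 4 and closed by completeness. So $v\in f(X)$.

Let $y,y'$ lie over $v$. Choose sheets $S\ni y$ and $S'\ni y'$ satisfying (2) with a common ball $B$. Step 3 gives a section from a point of $S$ to a point of $S'$ over a segment in $(\Delta\cap B\cap C)\setminus E$. By Lemma 3(a) it coincides with $\sigma_S$. Hence the open set $S\cap S'\cap g^{-1}(B)$ is nonempty.

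Choose $w$ in the image of this set such that $[v,w]$ misses $E$. The sections $\sigma_S$ and $\sigma_{S'}$ agree at $w$, hence at $v$. So $y=y'$.

*Sharpness.* Let
$$L=\big([0,2]^2\setminus(1,2]^2\big)\times[0,1]^{d-2},\qquad E=\{(1,1)\}\times[0,1]^{d-2}.$$
The inclusion of the connected set $L\setminus E$ into $\mathbb R^d$ is conical with closed cones, and is proper over $\mathbb R^d\setminus E$. We have $\mathcal H^{d-2}(E)<\infty$, but $L$ is not convex.

By [KL, Theorem 1.3], every map from a manifold with corners to $\mathbb R^d$ that is locally an open embedding into unimodular cones is the orbital momentum map of a symplectic toric manifold. This applies to $L\setminus E$. ∎

## 5. Proof of Theorem C

Here $f=\psi$, and $\psi(x,t)=t\varphi(x)$ for a continuous map $\varphi:N\to\mathfrak t^*$. Scaling induces an action of $\mathbb R_{>0}$ on $Y$ with $g(ty)=tg(y)$. The action is continuous because $\pi$ is open. Put $\rho(x)=\pi(x,1)$.

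We show that $\psi$ is complete over every segment $J$ with $0\notin J$.

*Step 1: the points over $0$.* The set $g^{-1}(0)=\rho(\varphi^{-1}(0))$ is compact and discrete, hence finite. Each of its points $y$ is fixed by scaling. Take a sheet $S\ni y$ whose image is open in a closed convex cone $C_y$ with vertex $0$.

By compactness of $[\frac12,1]$, there is an open ball $B$ about $0$ such that $C_y\cap B\subset g(S)$ and $t\sigma_S(w)\in S$ for all $t\in[\frac12,1]$ and $w\in C_y\cap B$. Then $t\sigma_S(w)=\sigma_S(tw)$ for these $t$, and by iteration for all $t\in(0,1]$. So $\sigma_S|_{C_y\cap B}$ extends to a scaling-equivariant section $\tau_y:C_y\to Y$. Its image $S_y=\bigcup_{t>0}t\,\sigma_S(C_y\cap B)$ is open.

*Step 2: closedness.* The set $N'=N\setminus\bigcup_y\rho^{-1}(S_y)$ is compact, and $\varphi$ has no zero on it. Therefore
$$g^{-1}(J)=\bigcup_{y\in g^{-1}(0)}\tau_y(C_y\cap J)\ \cup\ \pi\{(x,t):x\in N',\ t\varphi(x)\in J\}$$
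is a finite union of continuous images of compact sets. So $g$ is closed over $J$.

*Step 3: separation.* For $v\neq0$, let $N_v=\varphi^{-1}(\mathbb R_{\ge0}v)$, a compact set. Define $\lambda:N_v\to g^{-1}(v)\sqcup\{\infty\}$ as follows.

* If $\varphi(x)=sv$ with $s>0$, put $\lambda(x)=s^{-1}\rho(x)$.
* If $\varphi(x)=0$ and $y=\rho(x)$, put $\lambda(x)=\tau_y(v)$ when $v\in C_y$, and $\lambda(x)=\infty$ otherwise.

Where $\varphi\ne0$, the map $\lambda$ is continuous with values in a discrete set. It is also constant on each $N_v\cap\rho^{-1}(S_y)$, by equivariance of $\tau_y$. So $\lambda$ is locally constant. Its nonempty level sets $\lambda^{-1}(z)$ are therefore finitely many disjoint compact sets. Enclose them in disjoint open sets $G_z\subset N$.

For all $w$ in some open ball $B$ about $v$, we have $N_w\subset\bigcup_z G_z$. Indeed, $N$ is compact, and if $w_j\to v$ and $x_j\in N_{w_j}$, then every cluster point of $(x_j)$ lies in $N_v$.

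The disjoint open sets $(G_z\times\mathbb R_{>0})\cap\psi^{-1}(B)$ thus cover $\psi^{-1}(B)$, so each is a union of fibre components. For $z\in g^{-1}(v)$, the set indexed by $z$ contains $\pi^{-1}(z)$. Their images under $\pi$ separate the points of $g^{-1}(v)$. This proves completeness over $J$.

*Step 4: conclusion.* Since $d\ge3$, Theorem B applies with $C=\mathfrak t^*$ and $E=\{0\}$. It shows that $\Delta=\psi(M)\cup\{0\}$ is a closed convex cone, and gives the assertions on openness and fibres.

By openness, $\Delta$ coincides with $C_x$ near $\psi(x)$. Hence $C_x=\Delta+\mathbb R\psi(x)$, and this is a rational polyhedral cone with vertex $0$. Cover the unit vectors of $\Delta$ by finitely many open sets on which $\Delta$ coincides with a cone $C_{x_i}$, and put $\Delta'=\bigcap_i C_{x_i}\supset\Delta$. Then $\Delta\setminus\{0\}$ is open and closed in the connected set $\Delta'\setminus\{0\}$. So $\Delta=\Delta'$ is rational polyhedral. ∎

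## 6. Proof of Theorem D(a)

A related theorem of Pettey [Pe] says that a continuous bijection from a connected, locally connected, locally compact space *onto* the plane is a homeomorphism. Here the shape of the image is not known in advance, and we argue directly.

The case $d=0$ is trivial. The case $d=1$ follows from the case $d=2$ applied to $f\times\mathrm{id}_{\mathbb R}$. So let $n=d=2$.

The map $g$ is injective. For $p\in f(X)$, let $C_p$ be the cone at $g^{-1}(p)$. It is determined by the admissible directions there. For a small open disc $B_p$ about $p$, the set $C_p\cap B_p$ is the image of a sheet. By §4, Step 1, $C_p$ is either the plane or a closed sector of angle in $(0,\pi]$. In the latter case we call its two boundary rays **edges**.

Thus $Y$ is a connected Hausdorff surface with boundary. Let $\Omega$ be the image of its interior and $F$ the image of its boundary. Then $f(X)=\Omega\sqcup F$, and $\Omega$ is open, connected and dense in $f(X)$. Moreover,
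$$\operatorname{int}C_p\cap B_p\subset\Omega,\qquad \partial C_p\cap B_p\subset F. \tag{3}$$
Each component of $\partial Y$ is locally polygonal. Parametrizing by arc length shows that it is homeomorphic to a circle or a line.

Call $A\subset F$ **full** if $g^{-1}(A)$ is a union of components of $\partial Y$ and at most one closed half-line in a further component. A **branch** is a nonempty compact full set $A$ such that $\Omega$ lies in the unbounded component of $\mathbb R^2\setminus A$. We use two observations.

**Cutting.** *Let $p\in F$, and let $G\supset\Omega$ be a connected open set with $p\notin G$. Suppose $G$ contains an initial open segment of a ray from $p$ that points out of $C_p$. Then some simple closed polygon $\Lambda\subset G\cup\{p\}$ passes through $p$ and has the two edges of $C_p$, near $p$, on opposite sides.*

To see this, take one short segment from $p$ into $\operatorname{int}C_p$ and another along the ray. Join their ends by a polygonal arc in $G$, and extract a simple closed polygon containing initial parts of both segments. It cuts a small disc about $p$ into two sectors. These lie on opposite sides of the polygon, and each contains one edge.

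**Splitting.** *Let $A$ be full, and let $p\in A$ not be the endpoint of its half-line. Let $\Lambda$ be a simple closed polygon with $\Lambda\cap A=\{p\}$ that separates the edges at $p$. The intersections of $A$ with the closed inside and the closed outside of $\Lambda$ are proper subsets of $A$. At least one is full, and both are if $A$ has no half-line.*

Indeed, the component or half-line through $p$ is disconnected by $p$. So it is not a circle, and its two parts lie on opposite sides of $\Lambda$. Every other piece of $A$ lies on one side. If $p$ is on the half-line, choose the side containing its noncompact part. Otherwise choose any side that does not contain the half-line.

*Step 1: there are no branches.* Consider the intersection of a chain of branches. It is nonempty and compact, and $\Omega$ lies in the unbounded component of its complement. Its preimage meets each component of $\partial Y$ in the empty set, the whole component, or a closed half-line. Two half-lines cannot occur, since some member of the chain would then meet two components in nonempty proper subsets. So the intersection is a branch. If a branch exists, Zorn's lemma therefore gives a minimal one, $A$.

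Let $r$ be the image of the endpoint of its half-line, or any point of $A$ if there is no half-line. Let $p\in A$ be farthest from $r$. Then $p\ne r$, so both edges of $C_p$ start in $A$. They therefore point strictly into the disc with centre $r$ and radius $|p-r|$. Hence the ray $\{p+s(p-r):s>0\}$ lies outside the convex cone $C_p$.

This ray and $\Omega$ both lie in the unbounded component $G$ of $\mathbb R^2\setminus A$. Cutting and splitting now produce a smaller branch, a contradiction.

*Step 2: $\Omega$ is convex.* Suppose not. Since $\Omega$ is polygonally connected, there are non-collinear $a,b,c$ with $[a,b]\cup[b,c]\subset\Omega$ and $[a,c]\not\subset\Omega$. Shrink this triangle homothetically towards $b$, and let $T=\operatorname{conv}\{a',b,c'\}$ be the smallest copy not contained in $\Omega$.

Then $T\setminus\Omega$ is a compact subset of the open side $(a',c')$. Let $p$ be its point nearest to $a'$. Since $p\in C\cap\overline\Omega$ and $f(X)$ is closed in $C$, we have $p\in F$.

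The directions from $p$ into $\operatorname{int}T$, together with the direction towards $a'$, form a half-open arc of length $\pi$. Each of them starts into $\Omega$, so by (3) none is an edge of $C_p$. The interior directions of $C_p$ form an open arc of length at most $\pi$, which cannot contain this half-open arc. So all these directions point out of $C_p$.

Apply cutting with $G=\Omega$, and let $D$ be the closed inside of $\Lambda$. Since $D\subset\operatorname{conv}\Lambda\subset C$, the set
$$A=F\cap D=(f(X)\cap D)\setminus\Omega$$
is compact. It is full, by splitting applied to $F$. The connected set $\Omega$ misses $A$ and meets the outside of $\Lambda$. So $A$ is a branch, contradicting Step 1.

*Step 3: conclusion.* The set $f(X)=C\cap\overline\Omega$ is convex. For $p\in f(X)$, the convex set $\Omega\cap B_p$ meets $\operatorname{int}C_p$ and misses $\partial C_p$, so it lies in $C_p$. By density, $f(X)\cap B_p=C_p\cap B_p$. Hence $f$ is open onto its image. ∎

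## 7. Proof of Theorem D(b)

Continuous bijections onto $\mathbb R^3$ that are not homeomorphisms go back to K. Whyburn [Wh] and Glaser [Gl]. We need one whose domain is connected and has only convex unimodular corners. We obtain it from boxes with windows, where the rim of each window is covered by further boxes.

It suffices to treat $d=3$, since we can then multiply by the cotangent bundle of a $(d-3)$-torus.

**The boxes.** Let $R\subset\mathbb R^2$ be a closed axis-parallel rectangle. Let $R'$ be the concentric copy scaled by $1/5$, and let $W(R)$ be the interior of the concentric copy scaled by $1/15$. Cut the frame $R'\setminus W(R)$ into four closed rectangles with disjoint interiors, the *children* of $R$.

Let $\mathcal R_0=\{[0,1]^2\}$, and let $\mathcal R_{k+1}$ consist of the children of the members of $\mathcal R_k$. To each $R\in\mathcal R_k$ attach a box and a window:
$$P=R\times[k,k+1],\qquad W_P=W(R)\times\{k+1\}.$$
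Totally order the boxes so that lower generations come first. Let $O$ be the complement of their union. Then:

(i) The boxes form a locally finite family and have disjoint interiors.

(ii) The window $W_P$ lies in the interior of the top face of $P$ and meets no other box. Its rim lies in later boxes.

(iii) The set $O$ is open and connected.

Properties (i) and (ii) are immediate from the construction. For (iii), put $A_k=\bigcup\mathcal R_k$ and $A=\bigcap_kA_k$. The set $A_k$ consists of $4^k$ rectangles with sides at most $5^{-k}$, so both coordinate projections of $A$ are null. The open set $\mathbb R^2\setminus A$ thus contains a dense grid of horizontal and vertical lines, and is connected. Each path in it misses $A_k$ for large $k$.

The sets $A_k$ decrease, so the upward vertical ray from any point of $O\cap\{z>0\}$ stays in $O$. Two such points can be joined in $O$ by going sufficiently high and then following a path in $\mathbb R^2\setminus A$. Points of $O$ with $z\le0$ reach this region by going around the first box. This proves (iii).

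**A cover of $\mathbb R^3$.** Define
$$\Omega=O\cup\bigcup_P(\operatorname{int}P\cup W_P),\qquad U_P=P\setminus\Big(W_P\cup\bigcup_{P'>P}P'\Big).$$
A small ball about a point of $W_P$ lies in $\operatorname{int}P\cup W_P\cup O$ and meets all three sets. Hence $\Omega$ is open and connected.

By (i) and (ii), the set removed from $P$ is closed, so $U_P$ is open in $P$. The sets $U_P$ are pairwise disjoint, and $U_P\cap\Omega=\operatorname{int}P$. A point outside $\Omega$ lies in $U_P$ for the last box $P$ containing it. So $\Omega$ and the sets $U_P$ cover $\mathbb R^3$.

**The manifold.** Give $M_\Omega=\Omega\times T^3$ the standard symplectic form, with the projection as momentum map. For each box $P$, let $\mu_P:(S^2)^3\to P$ be the momentum map of the rotation action on a product of three spheres of suitable areas. Put $M_P=\mu_P^{-1}(U_P)$.

Cylindrical coordinates identify $\mu_P^{-1}(\operatorname{int}P)$ with $\operatorname{int}P\times T^3$ as Hamiltonian $T^3$-manifolds. Glue each $M_P$ to $M_\Omega$ along this open set. The result is a second countable space $M$ with a symplectic atlas, an effective $T^3$-action and a momentum map $\mu:M\to\mathbb R^3$.

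The map $\mu$ is onto. Each fibre is a single orbit, and lies in one of the Hausdorff open pieces $M_\Omega$, $M_P$. Points in different fibres are separated by $\mu$, so $M$ is Hausdorff. It is connected because $M_\Omega$ is connected and dense.

For the first box $P=[0,1]^3$, the open set $M_P$ has image $U_P$. This set contains the origin but is not a neighbourhood of it. So $\mu$ is not open.

**A closed non-convex image.** Now let $\mathcal R_0$ consist of all squares of the integer grid. Replace the box $[0,1]^3$ by $[0,1]^2\times[-1,1]$, keeping its window. Let $O$ be the part of the complement of the boxes that lies in $\{z>0\}$.

Properties (i)–(iii) hold by the same arguments, since $A$ is still closed and its projections are countable unions of null sets. The same gluing gives a connected toric manifold whose nonempty fibres are single orbits. Its momentum image is
$$\{z\ge0\}\cup\big([0,1]^2\times[-1,0]\big),$$
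which is closed and not convex. ∎
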